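\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Diff}{{\rm Diff}}
\newcommand{\Ind}{{\rm Ind}}

\begin{document}

\title[Stability with boundary and invariant submanifolds]{Structurally Stable Diffeomorphisms with Boundary and Invariant Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed manifold, the $C^1$ structurally stable diffeomorphisms are those satisfying Axiom A and strong transversality, as Palis and Smale conjectured. The same question arises on a manifold with boundary, and more generally among diffeomorphisms that leave prescribed submanifolds invariant. In this setting the Kupka--Smale theorem is false, and for flows so is the conjecture itself. We settle the question for diffeomorphisms, in every dimension and with corners allowed. Such a diffeomorphism is structurally stable within its class if and only if its chain recurrent set is hyperbolic and strong transversality holds inside each of the invariant submanifolds.
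\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a $C^1$ diffeomorphism of a compact Riemannian manifold $M$. We write ${\rm CR}(f)$ for its chain recurrent set, which consists of the points lying on periodic $\delta$-pseudo orbits for every $\delta>0$. For $x\in M$, let $E^s(x)$ and $E^u(x)$ be the spaces of vectors $v\in T_xM$ such that $|Df^nv|\to0$ as $n\to+\infty$ and as $n\to-\infty$, respectively. A compact invariant set is {\it hyperbolic} if these spaces are complementary at each of its points and the convergence is uniformly exponential.

A diffeomorphism is {\it structurally stable} if it is topologically conjugate to all its $C^1$ small perturbations. Palis and Smale \cite{PS} conjectured the following description of such maps. Its two conditions together are equivalent to Axiom A and strong transversality.

\bigskip
\noindent{\bf Theorem} (Robbin \cite{Rb}, Robinson \cite{Rs}, Ma\~n\'e \cite{M3}). {\it A diffeomorphism $f$ of a closed manifold is structurally stable if and only if ${\rm CR}(f)$ is hyperbolic and $T_xM=E^s(x)+E^u(x)$ for all $x$.}
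\bigskip

Hayashi \cite{Ha} completed the corresponding theorem for flows. It matters here that the manifold is closed. A boundary is invariant under every perturbation, and so it can protect configurations that would otherwise be fragile. For example, two saddles of a diffeomorphism of the disc can be joined by an arc of the boundary circle, and no small perturbation breaks this connection. In the same way, the invariant faces of a simplex carry the robust heteroclinic cycles of population dynamics \cite{HS}. For flows, Labarca and Pacifico \cite{LP} showed that the stability conjecture fails: their singular horseshoe is structurally stable among vector fields tangent to the boundary of a 3-manifold, and it is not hyperbolic. For diffeomorphisms we know of no earlier characterization.

We treat boundaries, corners and invariant submanifolds together. From now on $M$ is a compact smooth manifold with corners. An {\it arrangement} is a finite family $\cS$ of compact submanifolds, called its {\it members}, with $M\in\cS$ and the following properties.
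\begin{itemize}
\item[(a)] Every $x\in M$ is the origin of an {\it adapted chart}, with values in $[0,\infty)^k\times\mathbb R^{\dim M-k}$, in which the members through $x$ are the traces of distinct coordinate subspaces. The $k$ boundary walls are among them.
\item[(b)] The intersection of two members is a union of members.
\end{itemize}
Each member has constant dimension but may be disconnected. Examples are $\{M,\partial M\}$, the faces of a simplex, and $\{M,S\}$ for a submanifold $S$ of any positive codimension in a closed manifold. Let $\Diff(M,\cS)$ be the space of $C^1$ diffeomorphisms that map each member onto itself, with the $C^1$ topology.

\begin{definition}
A map $f\in\Diff(M,\cS)$ is {\it structurally stable in} $\Diff(M,\cS)$ if, for all $g\in\Diff(M,\cS)$ near $f$, some homeomorphism $h$ of $M$ satisfies $h\circ f=g\circ h$ and maps each member onto itself.
\end{definition}

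We call a point $x$ of a member $S$ {\it transverse in} $S$ if
$$T_xS=(E^s(x)\cap T_xS)+(E^u(x)\cap T_xS).$$

\bigskip
\noindent{\bf Theorem A.} {\it A diffeomorphism $f$ is structurally stable in $\Diff(M,\cS)$ if and only if ${\rm CR}(f)$ is hyperbolic and, for every $S\in\cS$, every point of $S$ is transverse in $S$.}
\bigskip

So the stability conjecture holds for diffeomorphisms of manifolds with boundary, and the singular horseshoe has no counterpart in discrete time. Transversality is required in each member because it does not pass to subspaces: two transverse planes in $\mathbb R^3$ can cut a third plane along the same line.

The classical proof of necessity meets two obstacles. It obtains transversality from the Kupka--Smale theorem, which is false here. It also moves orbits in arbitrary directions, while we can never move a point off a member, and a recurrent orbit may accumulate on members of smaller dimension.

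In Section 2 we show that a non-transverse connection produces uncountably many maps, no two of which are conjugate by a homeomorphism near the identity. The mechanism is the modulus of Palis \cite{Pa}, in a form that needs no assumption on dimensions or eigenvalues. In Section 3 we express failure of the conclusion by the existence of a bounded orbit of covectors, as in \cite{M1, SS}, and study a minimal set carrying one. The use of minimal counterexample sets together with a selecting lemma is due to Liao \cite{Li}; see also Gan--Wen \cite{GW} and Wen--Wen \cite{WW}. Minimality lets us place all perturbations away from the smaller members. Section 4 proves sufficiency by the method of Robbin and Robinson, with a right inverse that preserves tangency to the members.

\section{Periodic points and connecting orbits}

We begin with some local constructions. By (a) and (b), each $x$ lies in a smallest member $S_x$, which is constant along orbits. For $V\in\cS$ put $V^\circ=\{x: S_x=V\}$. This is an open subset of $V$ disjoint from $\partial V$. A linear map between tangent spaces is {\it admissible} if it sends the tangent space of each member into the tangent space of the same member. For $x\in S$ set
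$$Q_x(S)=T_xS\Big/\sum_{x\in S'\subsetneq S}T_xS',$$
where $S'$ runs over members. In an adapted chart, $Q_x(S)$ is spanned by coordinate axes that lie in exactly the same members, namely those containing $S$. Hence every automorphism of $Q_x(S)$ near the identity is induced by an admissible automorphism of $T_xM$ near the identity. Two distinct walls of $S$ at $x$ would span $T_xS$, so
\begin{equation}\label{wall}
\text{if $Q_x(S)\ne0$, then at most one wall of $S$ passes through $x$.}
\end{equation}

Attaching collars, we embed $M$ in a manifold $\tilde M$ without boundary, in which the members extend to submanifolds $\tilde S$. Convex combinations of the flat connections of adapted charts give a connection for which all $\tilde S$ are totally geodesic. Let $\exp$ be its exponential map.

Each $g\in\Diff(M,\cS)$ extends to a $C^1$ embedding $\tilde g$ of a neighborhood of $M$ that preserves the $\tilde S$. In charts one extends across each wall by $u(y,t)=3u(y,-t)-2u(y,-2t)$ for $t<0$, and one patches the local extensions by interpolating along geodesics. Near any given map, $\tilde g$ depends continuously on $g$. Through $\tilde g$ we can use the local theory of hyperbolic sets \cite{Sh} at boundary points.

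\begin{lemma}\label{pert}
There is $C>0$ such that the following hold for all small $\varepsilon$ and all sufficiently small adapted balls $B$ about a point $x$. Let $r$ be the radius of $B$.

$(1)$ Let $\psi$ be a $C^1$ map on $B$ that preserves the members, with $|\psi-{\rm id}|\le\varepsilon r$ and $\|D\psi-I\|\le\varepsilon$. Then some element of $\Diff(M,\cS)$, supported in $B$ and $C\varepsilon$-close to the identity, equals $\psi$ on $\frac12B$.

$(2)$ A diffeomorphism of $S_x$ that is supported in $\frac12B$ and $\varepsilon$-close to the identity extends to an element of $\Diff(M,\cS)$ that is supported in $B$ and $C\varepsilon$-close to the identity.
\end{lemma}

\begin{proof}
Use translates of charts from a fixed finite atlas, and take $B$ so small that it meets only members through $x$. Let $\beta$ be a suitable bump function. For (1) take $v+\beta(|v|/r)(\psi(v)-v)$. For (2), write points as $(u,w)$ with $S_x=\{w=0\}$, and extend $\varphi$ by $(u+\beta(|w|/r)(\varphi(u)-u),w)$. Both maps preserve the coordinate subspaces in question.
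\end{proof}

Part (1) contains Franks' lemma \cite{Fr} for admissible changes of the derivative. It also lets us make a map linear in adapted charts near a periodic orbit, by an arbitrarily small perturbation.

{\it Until the end of Section 3, $\cU$ is an open subset of $\Diff(M,\cS)$ whose elements are all conjugate by homeomorphisms preserving the members.}

\begin{proposition}\label{periodic}
Every periodic point of every $g\in\cU$ is hyperbolic.
\end{proposition}

\begin{proof}
Fix $V\in\cS$, a compact set $K\subset V^\circ$ and integers $n,k\ge1$. Consider the condition that every $x\in K$ with $g^nx=x$ and $d(g^jx,x)\ge1/k$ for $0<j<n$ is a nondegenerate fixed point of $g^n|_V$. It is open. It is dense by the usual local transversality argument in $V^\circ$ and Lemma \ref{pert}(2). By Baire's theorem some element of $\cU$ has only countably many periodic points. By conjugacy, all of them do.

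Suppose $p$ is a non-hyperbolic periodic point of $g\in\cU$, and let $S$ be a minimal member in which it is non-hyperbolic. Then the return map on $Q_p(S)$ has an eigenvalue of modulus one. Perturb so that this eigenvalue is a root of unity and $g$ is linear near the orbit. A power of the return map now fixes a line in $T_pS$. By \eqref{wall}, at least half of this line lies in $S$ near $p$. We get a segment of periodic points, a contradiction.
\end{proof}

\begin{lemma}\label{approx}
Let $g\in\Diff(M,\cS)$, $z\in V^\circ$ and $\eta>0$, and suppose $\alpha(z)$ is hyperbolic. There are a hyperbolic periodic orbit $P\subset V$ and points $z_k\in W^u(P)\cap V$ with $z_k\to z$ such that

$(1)$ $E^u(z_k)\cap W\to E^u(z)\cap W$ for $W=TS$ with $V\subset S\in\cS$, and for all sums $W$ of such bundles;

$(2)$ the points $g^{-j}z_k$, $j\ge1$, lie within $\eta$ of the set $\{g^{-j}z: j\ge1\}$.
\end{lemma}

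\begin{proof}
A minimal set $K\subset\alpha(z)$ lies in $V_1^\circ$ for some member $V_1\subset V$. Shadowing inside $V_1^\circ$ gives a periodic orbit $P$ as close to $K$ as we wish. In each bundle $W$, the unstable dimension over $P$ is the same as over $\alpha(z)$. The backward orbit of $z$ eventually stays in a small neighborhood of $\alpha(z)$, and it passes near a point $p\in P$ infinitely often. Push $W^u_{loc}(p)$ forward along the orbit of $z$, starting at these times. By the graph transform, in $\tilde M$ and in $\tilde V$, we get discs that converge in $C^1$ to the local unstable manifolds of $z$ and whose backward orbits satisfy (2). Since $z\notin\partial V$, the points of $\tilde V$ near $z$ belong to $V$. The convergence of the discs and the equality of dimensions give (1).
\end{proof}

\begin{proposition}\label{transverse}
Let $g\in\cU$, and suppose $\alpha(z)$ and $\omega(z)$ are hyperbolic. Then $z$ is transverse in every member that contains it.
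\end{proposition}

\begin{proof}
Suppose not, and let $S$ be a minimal member in which $z$ is not transverse. Put $V=S_z$. By minimality, the images $\bar E^s,\bar E^u$ in $Q_z(S)$ of $E^s(z)\cap T_zS$ and $E^u(z)\cap T_zS$ do not span $Q_z(S)$.

\medskip
\noindent{\bf Step 1. An affine model.}
Points of a hyperbolic set are transverse, so $z\notin\alpha(z)\cup\omega(z)$. Fix a small ball $B$ about $z$ at positive distance from all the other iterates of $z$. Lemma \ref{approx}, for $g$ and for $g^{-1}$, gives periodic orbits $P$ and $P'$, possibly equal.

Choose $g_k\to g$ linear near $X=P\cup P'$. Compact parts of invariant manifolds vary continuously. So there are points $z_k^u\in W^u(P,g_k)\cap V$ and $z_k^s\in W^s(P',g_k)\cap V$ that tend to $z$, whose backward and forward iterates, respectively, avoid $B$, and for which the corresponding images satisfy $\bar E^u_k\to\bar E^u$ and $\bar E^s_k\to\bar E^s$. Here the chart at $z$ identifies the quotients at nearby points of $V$.

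Take automorphisms $L_k',L_k''\to I$ of $Q_z(S)$ with $L_k'\bar E_k^u=\bar E^u$ and $L_k''\bar E^s=\bar E_k^s$. By Lemma \ref{pert}(1) there are maps $\varphi_k\to{\rm id}$, supported in $B$, that send $z_k^u$ to $z_k^s$ with derivative inducing $L_k''L_k'$. For large $k$, the map $g_0=\varphi_k\circ g_k$ lies in $\cU$. The point $z_0=z_k^s$ belongs to $W^u(P)\cap W^s(P')$ and is not transverse in $S$.

The charts identify a neighborhood of $X$ in $S$ with a subset of $T_XS=E^s\oplus E^u$, on which $g_0$ is a linear map $A$. Use a norm $|v|=\max(|v^s|,|v^u|)$ for which $A|_{E^s}$ and $A^{-1}|_{E^u}$ are contractions. Let $N_\rho=\{|v|<\rho\}$ lie well inside the linear region and away from $z_0$. Choose $\ell$ so that
$$a=g_0^{-\ell}z_0\in E^u_x\cap N_{\rho/2},\qquad b=g_0^{\ell}z_0\in E^s_y\cap N_{\rho/2},$$
where $x\in P$ and $y\in P'$. One more application of Lemma \ref{pert}(1) at $z_0$, which changes neither its orbit nor the derivatives along it, makes the transition affine:
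$$g_0^{2\ell}(a+w)=b+Lw\quad\text{for small }w.$$

Let $\beta$ be a bump function equal to $1$ near $X$. We take its support in the linear region and disjoint from the orbit segment from $a$ to $b$. Define $g_t=e^{t\beta}g_0$ in the charts near $X$, and $g_t=g_0$ elsewhere. Scalar multiplication preserves the members, so $g_t\in\cU$ for $t$ in a small interval $[0,t_0]$. An orbit segment in $N_\rho$ has a bounded number of points at which $\beta\ne1$. After decreasing $t_0$, every $g_t$-orbit segment of length $j$ in $N_\rho$ therefore satisfies
\begin{equation}\label{scalar}
g_t^j(v)=c\,e^{tj}A^jv\quad\text{for some }c\in[1/2,1].
\end{equation}
We also assume that $e^{t_0}A|_{E^s}$ is a contraction.

\medskip
\noindent{\bf Step 2.} {\it There is $\varepsilon>0$ such that, whenever $0\le t<s\le t_0$, some $g_t$-orbit in $S$ is not $\varepsilon$-shadowed by any $g_s$-orbit in $S$.}

The space $Z=T_yS/(E^s_y+LE^u_x)$ is nonzero. Write $[v]$ for the class of $v$ in $Z$. For all $w\in T_xS$,
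\begin{equation}\label{link}
[Lw^s]=[(Lw)^u].
\end{equation}
Consider the sets
\begin{align*}
\mathcal A_n&=\{e^{tn}[LA^nv]: v\in E^s_{g_0^{-n}x},\ |v|\le1\},\\
\mathcal B_m&=\{e^{-tm}[A^{-m}v']: v'\in E^u_{g_0^my},\ |v'|\le1\}.
\end{align*}
They are symmetric convex bodies in $Z$ that shrink to $0$, and $\mathcal B_m\subset K\mathcal B_{m+1}$ for a constant $K$. Given a large $n$, let $m$ be the largest integer with $\mathcal A_n\subset\mathcal B_m$. Then $m\to\infty$ as $n\to\infty$. Since $\mathcal A_n\not\subset\mathcal B_{m+1}$, there is a linear form $\theta$ on $Z$ with
$$\max_{\mathcal A_n}\theta=1,\qquad \max_{\mathcal B_m}\theta\le K.$$
Choose $v$ attaining the first maximum, and $v'$ giving the same point of $Z$. We can then solve
$$w^s=\delta e^{tn}A^nv,\qquad (Lw)^u=\delta e^{-tm}A^{-m}v',\qquad\delta=\rho/8,$$
with $w\to0$ as $n\to\infty$. By \eqref{wall} we may assume $a+w\in S$, after changing the signs of $\theta,v,v',w$ if necessary.

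By \eqref{scalar} and induction, the first $n$ backward $g_t$-iterates of $a+w$ and the first $m$ forward iterates of $b+Lw$ stay in $N_{3\rho/4}$. The stable component of $g_t^{-n}(a+w)$ is $c\delta v$ with $c\in[1,2]$.

Take $\varepsilon<\delta/2$, much smaller than the domain of the affine transition, with distances near $X$ measured in our norm. Suppose the $g_s$-orbit of $a+\tilde w\in S$ stays within $\varepsilon$ of this orbit. Its stable component at time $-n$ is within $\varepsilon$ of $c\delta v$. Its unstable component at time $2\ell+m$ has norm at most $\rho$. By \eqref{scalar},
$$\theta[L\tilde w^s]\ge\tfrac12e^{(s-t)n}(\delta-\varepsilon),\qquad
\theta[(L\tilde w)^u]\le2e^{-(s-t)m}\rho K\le2\rho K.$$
For large $n$ this contradicts \eqref{link}.

\medskip
\noindent{\bf Step 3.}
Choose conjugacies $h_t$ from $g_0$ to $g_t$ that preserve $S$. The space $C^0(M,M)$ is separable and $[0,t_0]$ is uncountable, so there are $t<s$ with $h_t$ and $h_s$ arbitrarily close. Then $h_s\circ h_t^{-1}$ is arbitrarily close to the identity, and it takes $g_t$-orbits in $S$ to $g_s$-orbits in $S$. This contradicts Step 2.
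\end{proof}

\section{Minimally irregular sets}

Fix $f\in\cU$. A covector $\theta\in T_x^*S$ has the orbit $\theta_n=\theta\circ Df^{-n}\in T^*_{f^nx}S$. We call $\theta$ {\it bounded} if $\sup_{n\in\mathbb Z}|\theta_n|<\infty$. A compact invariant set $\Gamma$ is {\it irregular} if, for some member $S$, there is a nonzero bounded covector of $S$ at a point of $\Gamma\cap S$. Otherwise $\Gamma$ is {\it regular}. Chain recurrence and chain transitivity of a set always refer to the restriction of $f$ to that set.

If $\omega(x)$ is hyperbolic, then $\theta$ is bounded in the future exactly when it annihilates $E^s(x)\cap T_xS$. The same holds for $\alpha(x)$, the past and $E^u(x)$. In particular hyperbolic sets are regular.

\begin{lemma}\label{basic}
$(1)$ A Hausdorff limit of irregular sets is irregular. Hence all compact invariant sets in a small neighborhood of a regular set are regular.

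$(2)$ A regular chain recurrent set is hyperbolic.

$(3)$ On a regular set $\Gamma\subset V$, the dimension of the space of covectors of $V$ that are bounded in the past is upper semicontinuous.
\end{lemma}

\begin{proof}
For (1), fix the member by passing to a subsequence. Normalize the covectors so that $\sup|\theta_n|=1$, shift time so that $|\theta_0|\ge1/2$, and take a limit. Item (2) is the theorem of Sacker--Sell \cite{SS} and Selgrade \cite{Se} that a linear cocycle over a chain recurrent base with no nonzero bounded orbit is hyperbolic, applied to $T^*M$.

For (3), we claim that $\sup_{n\le0}|\theta_n|\le C|\theta_0|$ for all covectors in question. If not, there are such covectors with $\sup_{n\le0}|\theta_n|=1$ and $|\theta_0|\to0$. They have norm at least $1/2$ at times tending to $-\infty$, and a limit taken at these times is a nonzero bounded covector. By the claim, the covectors bounded in the past form a closed set, which gives (3).
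\end{proof}

Suppose $M$ is irregular. By Lemma \ref{basic}(1) and Zorn's lemma there is a {\it minimally irregular} set $\Lambda$, that is, an irregular set all of whose proper compact invariant subsets are regular. We fix $\Lambda$ for the rest of this section and derive a contradiction.

\begin{lemma}\label{interior}
There is a non-periodic point $z$ with $\alpha(z)=\omega(z)=\Lambda$. If $V=S_z$, then $\Lambda\subset V\setminus\partial V$.
\end{lemma}

\begin{proof}
Let $x\in\Lambda$ carry a nonzero bounded covector. If $\alpha(x)$ and $\omega(x)$ were both proper subsets of $\Lambda$, they would be hyperbolic, contrary to Proposition \ref{transverse}. So $\Lambda$ is transitive, and a residual set of its points have both limit sets equal to $\Lambda$. It is not a periodic orbit, by Proposition \ref{periodic}.

Clearly $\Lambda\subset V$. Suppose $\Lambda$ meets a member $D\subset\partial V$ of codimension one in $V$. Let $u\ge0$ be a defining function of $D$ in $V$. Then $u\circ f^n=a_nu$ with $a_n$ continuous and positive, and $du\circ Df^n=a_n\,du$ on $D$. The orbit of $z$ has segments with $u\ge u(z)/2$ at both ends and with arbitrarily small minimum of $u$. The time from the minimum to either end tends to infinity. A limit $y\in\Lambda\cap D$ of the minimum points therefore satisfies $a_n(y)\ge1$ for all $n\in\mathbb Z$. So $du(y)$ is a bounded covector of $V$, and the proper subset $\Lambda\cap D$ is irregular. This is a contradiction.
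\end{proof}

We keep $z$ and $V$, and put $\Sigma=\Lambda\setminus V^\circ$. This is a proper compact invariant subset of $\Lambda$, so it is regular. From now on invariant manifolds are taken in $V$, and $\Ind$ denotes the stable dimension in $V$. The next lemma provides places in $V^\circ$ where we can perturb.

\begin{lemma}\label{exit}
Suppose $\Lambda$ contains a chain transitive hyperbolic set $K$ with $\Ind(K)\ge i$. Then there is a periodic orbit $P\subset V$ with $\Ind(P)\ge i$ such that $\overline{W^u(P)}$ contains a non-periodic point of $\Lambda\cap V^\circ$. The same holds with $\le i$ and $W^s$ in place of $\ge i$ and $W^u$.
\end{lemma}

\begin{proof}
The set $\Gamma=\Sigma\cup K$ is regular. For $x\in\Gamma$, the covectors of $V$ bounded in the past form a space of dimension $\Ind(\alpha(x))$. By Lemma \ref{basic}(3),
$$Y=\{x\in\Gamma:\Ind(\alpha(x))\ge i\}$$
is compact. It is nonempty and invariant, and $z\notin Y$.

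Let $U=\{x\in\Lambda: d(x,Y)\le r\}$. For small $r$ we have $z\notin U$, and every chain transitive subset of $U$ is hyperbolic of index at least $i$. Indeed, as $r\to0$ such sets accumulate on chain transitive subsets of $Y$, and hyperbolicity with a given index is an open property. Since there are only countably many periodic points, we may also assume that none is at distance exactly $r$ from $Y$.

The forward orbit of $z$ comes arbitrarily close to $Y$, and each time it later leaves $U$. Let $y$ be a limit of the last points in $U$ of these longer and longer visits. The backward orbit of $y$ stays in $U$, and $d(fy,Y)\ge r$. Hence $y$ is not periodic, $y\notin Y$, and $\alpha(y)$ is hyperbolic of index at least $i$. By the definition of $Y$ it follows that $y\notin\Gamma$, so $y\in V^\circ$. Lemma \ref{approx} now gives $P$. For the last assertion, use $f^{-1}$.
\end{proof}

We recall three known tools. The first is \cite[Lemma II.3]{M2}.

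\begin{proposition}[Ma\~n\'e]\label{mane}
Consider a family of periodic sequences of automorphisms of $\mathbb R^d$, uniformly bounded together with their inverses. Suppose that, for some $\varepsilon>0$, every $\varepsilon$-perturbation of one of these sequences with the same period is hyperbolic. Then there are $m_0\ge1$, $C>0$ and $\lambda<1$ such that, for every sequence $A$ in the family and every $j$,
$$\|A^{m_0}|_{E^s_j}\|\cdot\|A^{-m_0}|_{E^u_{j+m_0}}\|\le\lambda.$$
If the period $\tau$ is at least $m_0$ and $k=[\tau/m_0]$, then also
$$\prod_{l=0}^{k-1}\|A^{m_0}|_{E^s_{j+lm_0}}\|\le C\lambda^k,\qquad
\prod_{l=0}^{k-1}\|A^{-m_0}|_{E^u_{j-lm_0}}\|\le C\lambda^k.$$
\end{proposition}

The other two are usually stated on closed manifolds. They involve only a neighborhood of the orbits concerned, and we apply them in $V\setminus\partial V$.

\begin{proposition}\label{connect}
Let $\mathcal V$ be a $C^1$ neighborhood of $f|_V$. There are $\ell\ge1$, $\rho>1$ and a neighborhood $\mathcal V'$ of $f|_V$ such that the following hold for every non-periodic $y$ and all small $\delta$. Put $\Delta=\bigcup_{j=0}^{\ell}f^jB(y,\delta)$.

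$(1)$ {\rm (Pugh \cite{Pu}.)} If $y\in\omega(y)$, then some $g\in\mathcal V$, equal to $f$ off $\Delta$, has a periodic orbit that meets $B(y,\delta)$ and lies in $\Delta\cup{\rm Orb}_f(y)$.

$(2)$ {\rm (Hayashi \cite{Ha}, in the uniform form of Wen \cite{W1}.)} Let $f_1\in\mathcal V'$ agree with $f$ on $\Delta$, and let $x,x'\notin\Delta$. Suppose the forward $f_1$-orbit of $x$ and the backward $f_1$-orbit of $x'$ meet $B(y,\delta/\rho)$. Then some $g\in\mathcal V$, equal to $f_1$ off $\Delta$, has $x'$ on the forward orbit of $x$.
\end{proposition}

If $y\in V^\circ$ and $\mathcal V$, $\delta$ are small, these perturbations extend to elements of $\cU$ by Lemma \ref{pert}(2).

For a diffeomorphism $h$ and an invariant bundle $E$, write
$$\Pi_n(x,E)=\prod_{j=0}^{n-1}\|Dh|_{E(h^jx)}\|.$$
The following is part of Liao's selecting lemma \cite{Li}. See \cite{W2}, or the formulation in \cite[Section 3]{WW}.

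\begin{proposition}[Liao]\label{liao}
Let $E\oplus F$ be a nontrivial invariant splitting over a compact invariant set $\Gamma$ of $h$, with $\|Dh|_{E(x)}\|\cdot\|Dh^{-1}|_{F(hx)}\|\le\lambda<\lambda_1<1$. Suppose that $E$ is not uniformly contracted. Suppose also that, for every $x\in\Gamma$, the set $\omega(x,h)$ contains a point $c$ with $\Pi_n(c,E)\le\lambda_1^n$ for all $n\ge1$. Then every neighborhood of $\Gamma$ contains the orbit of a hyperbolic periodic point $q$, of some period $\tau$, with $\Pi_\tau(q,E^s)\ge\lambda_1^\tau$.
\end{proposition}

\begin{proposition}\label{tangent}
The set $\Lambda$ is hyperbolic for $f|_V$.
\end{proposition}

\begin{proof}
All bundles in this proof are subbundles of $TV$.

\medskip
\noindent{\bf Step 1. A dominated splitting.}
At a point of $V^\circ$, every small change of the derivative along $V$ is allowed. By Proposition \ref{periodic} and Franks' lemma, Proposition \ref{mane} applies to the derivatives along $V$ over all periodic orbits in $V^\circ$ of all maps $g$ near $f$. So there is $\chi>0$ such that, on those of large period, $\log\|Dg^{m_0}|_{E^s}\|$ has average at most $-\chi$ along each $g^{m_0}$-orbit. The same holds for $E^u$ and $g^{-1}$.

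Proposition \ref{connect}(1) at $z$ gives maps $g_n\to f$ with periodic orbits $O_n\subset V^\circ$ that converge to $\Lambda$ in the Hausdorff metric. Their periods tend to infinity, and we may assume they have a common index $i$. In the limit we get a dominated splitting $T_\Lambda V=E\oplus F$ with $\dim E=i$. Each $O_n$ has a point at which all forward partial averages are at most $-\chi$. A limit $c\in\Lambda$ of these points satisfies
\begin{equation}\label{c}
\sum_{j=0}^{n-1}\log\|Df^{m_0}|_{E(f^{jm_0}c)}\|\le-n\chi\qquad(n\ge1).
\end{equation}

Let $h=f^{km_0}$. For large $k$ the splitting satisfies the domination inequality of Proposition \ref{liao} with $\lambda=e^{-2}$, and
\begin{itemize}
\item[(i)] $\limsup_n\frac1n\log\Pi_n(x,E)\le-1$ for every $x$ on the $f$-orbit of $c$;
\item[(ii)] $\limsup_n\frac1n\log\Pi_n(q,E^s)\le-1$ for every periodic $q\in V$ whose orbit lies in a fixed small neighborhood of $\Lambda$.
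\end{itemize}
To see (i), let $D$ bound $\log\|Df^{\pm1}\|$. Shifting the blocks of length $km_0$ relative to those in \eqref{c} costs at most $2m_0D$ per block. So the upper limit is at most $-k\chi+2m_0D$.

For (ii) there are three kinds of orbits. Those in $V^\circ$ of large period were treated above. Those of bounded period are hyperbolic and finite in number. Those outside $V^\circ$ lie near $\Sigma$, so the closure of their union is hyperbolic by Lemma \ref{basic}.

The analogous statements hold for $F$ and $h^{-1}$. If $F$ is uniformly expanded, we also take $k$ so large that $\|Dh^{-1}|_F\|\le e^{-1}$.

Call $x$ a {\it Pliss point} if $\Pi_n(x,E)\le e^{-n/2}$ for all $n\ge1$. If $x$ is as in (i), then $\log\Pi_n(x,E)+n/2\to-\infty$. This sequence is at least as large as all its later values at infinitely many times, so the forward $h$-orbit of $x$ passes through Pliss points infinitely often. Pliss points have local stable manifolds tangent to $E$ of uniform size (see \cite{W2}).

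If $F=0$, two nearby Pliss points on the orbit of $c$ would produce a periodic sink of $f|_V$ in $\Lambda$. This is impossible, because $\Lambda=\omega(z)$ is infinite. So $F\ne0$, and likewise $E\ne0$.

\medskip
\noindent{\bf Step 2.} {\it If $E$ is not uniformly contracted, then $\Lambda$ contains a chain transitive hyperbolic set of index less than $i$. If $F$ is not uniformly expanded, it contains one of index greater than $i$.}

We prove the first assertion. Suppose there is no such set, and let $x\in\Lambda$. If $\omega(x,f)=\Lambda$, then $\omega(x,h)$ contains an $f$-iterate of $c$, and hence a Pliss point. Otherwise $\omega(x,f)$ is hyperbolic of index at least $i$, so $E\subset E^s$ on it. By shadowing, there are periodic $h$-orbits in $V$ arbitrarily close to $\omega(x,h)$. By (ii), each has a point $q$ with $\Pi_n(q,E^s)\le e^{-n/2}$ for all $n$. A limit of these points is a Pliss point in $\omega(x,h)$. Thus Proposition \ref{liao} applies with $\lambda_1=e^{-1/2}$, and its conclusion contradicts (ii).

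\medskip
\noindent{\bf Step 3. Two periodic orbits of different indices.}
Suppose the proposition is false. Replacing $f$ by $f^{-1}$ if necessary, we may assume that $E$ is not uniformly contracted. Step 2 and Lemma \ref{exit} give a periodic orbit $P'$ with $\Ind(P')<i$ and a non-periodic point
$$y'\in\overline{W^s(P')}\cap\Lambda\cap V^\circ.$$
We claim there are also a periodic orbit $P$ with $\Ind(P)\ge i$ and a non-periodic point
$$y\in\overline{W^u(P)}\cap\Lambda\cap V^\circ.$$

If $\Lambda$ contains a chain transitive hyperbolic set of index at least $i$, this is Lemma \ref{exit}. Suppose it contains none. Then $F$ is uniformly expanded, by Step 2. Moreover $\omega(c,f)=\Lambda$, for otherwise $\omega(c,f)$ would be hyperbolic, of index at least $i$ by \eqref{c}.

Take two very close Pliss points $c_1$ and $c_2=h^nc_1$, $n\ge1$, on the orbit of $c$. Since $F$ is expanded at each step, the segment between them is quasi-hyperbolic. By the shadowing lemma of Liao and Gan \cite{Ga}, it is closely shadowed by a periodic orbit $P$ of index $i$. The local unstable manifolds of $P$ have uniform size and are nearly tangent to $F$, so one of them meets $W^s_{loc}(c_1)$. Hence $\overline{W^u(P)}\supset\omega(c,f)=\Lambda$, and we can take $y=z$.

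\medskip
\noindent{\bf Step 4. The connection.}
If $y\in\overline{W^s(P')}$, one application of Proposition \ref{connect}(2) at $y$ makes $W^u(P)$ meet $W^s(P')$.

Otherwise we apply it twice, taking the first perturbation small enough to serve as $f_1$ in the second application. Choose small disjoint tubes $\Delta$ at $y$ and $\Delta'$ at $y'$, both missing $P\cup P'$, with $\Delta\cap\overline{W^s(P')}=\emptyset$. Let $x'$ be an iterate of $z$ in the inner ball of $\Delta'$. Its backward orbit meets the inner ball of $\Delta$. So a perturbation in $\Delta$ puts $x'$ on $W^u(P)$, and it leaves $W^s(P')$ unchanged. A perturbation in $\Delta'$ then makes $W^u(P)$ meet $W^s(P')$.

In both cases we obtain an element of $\cU$ with an orbit in $V$ from $P$ to $P'$. Since $\Ind(P)>\Ind(P')$, this orbit is not transverse in $V$. That contradicts Proposition \ref{transverse}.
\end{proof}

It remains to treat the directions normal to $V$. We use Selgrade's theorem \cite{Se}: a linear cocycle over a chain transitive base is a direct sum of invariant subbundles whose projectivizations are chain transitive.

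\begin{proposition}\label{regular}
For every $f\in\cU$, the set $M$ is regular.
\end{proposition}

\begin{proof}
Suppose not, and let $\Lambda,z,V$ be as above. Take a nonzero bounded covector of a member $S$ at a point $x\in\Lambda$, with $\dim S$ as small as possible. It vanishes on all smaller members through $x$. By minimality of $\Lambda$ the orbit of $x$ is dense in $\Lambda$, so $x\in V^\circ$ and $V\subset S$. Hence the cocycle $A$ induced by $Df$ on the bundle
$$Q=TS|_V\Big/\sum_{V\subset S'\subsetneq S}TS'|_V$$
is not hyperbolic over $\Lambda$.

By Proposition \ref{tangent} and shadowing, there is a periodic orbit $P\subset V$ close to $\Lambda$ that passes near $z$. The local invariant manifolds of $P$ and $z$ give two orbits, one from $P$ to $\Lambda$ and one from $\Lambda$ to $P$. Adding these three orbits to $\Lambda$, we get a chain transitive set $\Lambda_1$ that is hyperbolic for $f|_V$. One of the Selgrade subbundles $Q'$ of $Q|_{\Lambda_1}$ is neither uniformly contracted nor uniformly expanded. So for every $n$ there are unit vectors $u_\pm\in Q'$ with
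$$|A^nu_+|\ge1\ge|A^nu_-|.$$
On the projectivization $\mathbb PQ'$ put $\psi([u])=\log(|Au|/|u|)$, and let $D=\max|\psi|$. The {\it weight} of a pseudo orbit is the sum of $\psi$ along it.

Fix a small $\varepsilon>0$. Choose $\eta<d(z,P)/3$ so small that the $\eta$-ball about $z$ in $V$ lies in $V^\circ$, and that $A$ varies by less than $\varepsilon$ on $\eta$-balls, in fixed local trivializations. Choose $\delta<\varepsilon$ so that periodic $\delta$-pseudo orbits in $\Lambda_1$ are $\eta$-shadowed by periodic orbits in $V$. There is $\ell$ such that any two points of $\mathbb PQ'$ are joined by a $\delta$-pseudo orbit of length at most $\ell$.

Let $\xi$ be a recurrent point of $\mathbb PQ'$ over $P$, and let $\gamma_0$ be a $\delta$-loop at $\xi$ lying over $P$. Define $\delta$-loops $\gamma_\pm$ at $\xi$ as follows: go to $[u_\pm]$, follow its orbit for $n$ steps, go to a point over $z$, and return to $\xi$. Their lengths lie in $[n,n+3\ell]$. The weight of $\gamma_+$ is at least $-3\ell D$, and that of $\gamma_-$ is at most $3\ell D$. Take $n$ with $3\ell D/n<\varepsilon/2$.

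Concatenate $k$ of these loops, using $\gamma_-$ when the accumulated weight is nonnegative and $\gamma_+$ otherwise. The total weight has absolute value at most $(n+3\ell)D+3\ell Dk$. Append $3(n+3\ell)$ copies of $\gamma_0$. For large $k$ we get a periodic $\delta$-pseudo orbit $(\xi_j)$, of length $\tau$, along which the mean $\bar\psi$ of $\psi$ satisfies $|\bar\psi|<\varepsilon$. Let $(q_j)$ be an orbit in $V$ with $q_{j+\tau}=q_j$ that shadows its projection.

This orbit passes within $\eta$ of $z$, so it lies in $V^\circ$. Its least period is $\tau$. Indeed, the set $\{j\in\mathbb Z/\tau: d(q_j,P)\le\eta\}$ is interrupted in every copy of $\gamma_\pm$. So it has a unique longest interval, the one containing the copies of $\gamma_0$, and no nontrivial shift preserves it.

Choose unit vectors $u_j\in Q_{q_j}$ close to the lines $\xi_j$. Then $Au_j$ is $O(\varepsilon)$-close to $\pm e^{\psi(\xi_j)-\bar\psi}u_{j+1}$. Since $Q_{q_j}=Q_{q_j}(S)$, admissible changes of size $O(\varepsilon)$ at the distinct points $q_j$ turn these approximations into equalities. By Franks' lemma, some element of $\cU$ has a periodic point with eigenvalue $\pm1$. This contradicts Proposition \ref{periodic}.
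\end{proof}

\section{Construction of the conjugacy}

In this section $f\in\Diff(M,\cS)$, and every point is transverse in every member that contains it. Following Robbin \cite{Rb}, we use the $f$-invariant metric
$$d_f(x,y)=\sup_{n\in\mathbb Z}d(f^nx,f^ny).$$
As in Robinson \cite{Rs}, we replace $Df$ by a more regular approximation.

Regard $TM$ as a subbundle of $M\times\mathbb R^N$. Let $\mathcal X$ be the Banach space of continuous vector fields tangent to all members, with the sup norm $|\xi|$. Put
$$[\xi]_f=\sup_{x\ne y}|\xi(x)-\xi(y)|/d_f(x,y).$$
A bundle map $A$ over $f$ acts on vector fields by $(A\xi)(fx)=A(x)\xi(x)$.

\begin{lemma}\label{inverse}
There is $C_1$ with the following property. Arbitrarily $C^0$-close to $Df$ there is an admissible $C^1$ bundle map $A$ for which $I-A$ has a linear right inverse $J$ on $\mathcal X$ with
$$|J\xi|\le C_1|\xi|,\qquad[J\xi]_f\le C_1[\xi]_f+C_2|\xi|.$$
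The constant $C_2$ may depend on $A$.
\end{lemma}

\begin{proof}
A {\it kernel} $K$ is a family of admissible maps $K_n(x):T_xM\to T_{f^nx}M$, $n\in\mathbb Z$, continuous in $x$. It acts by
$$(K\xi)(y)=\sum_nK_n(f^{-n}y)\,\xi(f^{-n}y).$$
We extend $K_n(x)$ by zero on the orthogonal complement of $T_xM$. For $\sigma>0$ put
$$\|K\|=\sup_x\sum_ne^{\sigma|n|}|K_n(x)|,\qquad
[K]_f=\sup_{x\ne y}\sum_ne^{\sigma|n|}\frac{|K_n(x)-K_n(y)|}{d_f(x,y)}.$$
The norm is submultiplicative. Since $d_f$ is invariant, we have $[KK']_f\le[K]_f\|K'\|+\|K\|[K']_f$. With $C_\sigma=\sum e^{-\sigma|n|}$ we also have
\begin{equation}\label{kernel}
|K\xi|\le C_\sigma\|K\||\xi|,\qquad[K\xi]_f\le C_\sigma\big(\|K\|[\xi]_f+[K]_f|\xi|\big).
\end{equation}

Fix $x_0\in M$. Let $v$ be a coordinate vector of an adapted chart at $x_0$, and let $S$ be the smallest member through $x_0$ tangent to $v$. By transversality, $v=v^s+v^u$ with $v^s\in E^s(x_0)\cap T_{x_0}S$ and $v^u\in E^u(x_0)\cap T_{x_0}S$. For a large integer $m$ define
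$$K_nv=Df^nv^s\quad(0\le n\le m),\qquad K_nv=-Df^nv^u\quad(-m\le n<0),$$
and $K_nv=0$ otherwise. These maps are admissible, since every member tangent to $v$ contains $S$. The difference $K_n-Df\,K_{n-1}$ is the identity for $n=0$. It is small for $n=-m$ and $n=m+1$, and zero for all other $n$.

Extend the $K_n$ to points near $x_0$ as constant matrices in adapted charts at $x_0$ and $f^nx_0$. They remain admissible, because members through nearby points pass through $x_0$. Now patch with a smooth partition of unity in $x$. We get a kernel $J_0$ with finitely many nonzero terms, all of class $C^1$, such that $R=I-(I-Df)J_0$ satisfies $\sup_x\sum_n|R_n(x)|\le1/8$. Choose $\sigma$ so small that $\|R\|\le1/4$.

Patching constant matrices in the same way gives admissible $C^1$ bundle maps $A$ arbitrarily close to $Df$. For these, $R_A=I-(I-A)J_0$ satisfies $\|R_A\|\le1/2$ and $[R_A]_f<\infty$. Put $J=J_0\sum_{k\ge0}R_A^k$. Then $(I-A)J=I$ and $\|J\|\le2\|J_0\|$. Moreover $[J]_f<\infty$, since $[R_A^k]_f\le k2^{1-k}[R_A]_f$. The lemma follows from \eqref{kernel}.
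\end{proof}

\begin{proposition}\label{sufficient}
The map $f$ is structurally stable in $\Diff(M,\cS)$.
\end{proposition}

\begin{proof}
There is $C_0\ge1$ such that, for small vectors, $\exp_xv=\exp_yw$ implies $d(x,y)\le C_0|v-w|$. Put $\kappa=1/(2C_0)$ and $\varepsilon=\kappa/(4C_1)$. For $A$ as in Lemma \ref{inverse} and $g$ near $f$, define
$$\Phi(x,v)=\exp_{fx}^{-1}\big(\tilde g(\exp_xv)\big)-A(x)v.$$
This is a $C^1$ map. It sends vectors tangent to a member to vectors tangent to that member, since the $\tilde S$ are totally geodesic. For $g=f$ it vanishes on the zero section, where its derivative in $v$ is $Df-A$.

We choose first $A$, then a small $r$ with $4C_2\varepsilon r\le\kappa$, and then a neighborhood of $f$, so that for all $g$ in this neighborhood and $|v|,|w|\le r$,
$$|\Phi(x,0)|\le\varepsilon r,\qquad|\Phi(x,v)-\Phi(y,w)|\le\varepsilon\big(d(x,y)+|v-w|\big).$$
Let $(\mathcal N\xi)(fx)=\Phi(x,\xi(x))$. On the closed set
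$$\{\xi\in\mathcal X:|\xi|\le r,\ [\xi]_f\le\kappa\}$$
we have $|\mathcal N\xi|\le2\varepsilon r$ and $[\mathcal N\xi]_f\le2\varepsilon$. By Lemma \ref{inverse}, $J\mathcal N$ maps this set into itself and is a contraction for the sup norm. Its fixed point $\xi$ satisfies $(I-A)\xi=\mathcal N\xi$. Thus $h(x)=\exp_x\xi(x)$ defines a continuous map $h:M\to\tilde M$ with $h\circ f=\tilde g\circ h$ and $h(S)\subset\tilde S$ for every member $S$.

Suppose $h(x)=h(y)$. Since $\tilde g$ is injective, $h(f^nx)=h(f^ny)$ for all $n\in\mathbb Z$. Hence
$$d(f^nx,f^ny)\le C_0|\xi(f^nx)-\xi(f^ny)|\le\tfrac12d_f(x,y)$$
for all $n$, and so $x=y$.

Finally we show that $h(S)=S$, by induction on $\dim S$. The boundary $\partial S$ is a union of smaller members, so $h(\partial S)=\partial S$. By injectivity, $h(S\setminus\partial S)$ misses $\partial S$, which is the frontier of $S$ in $\tilde S$. Since $r$ is small, $h$ maps each component of $S\setminus\partial S$ into itself. The image is open by invariance of domain, and it is relatively closed because $h(S)$ is compact. So it is the whole component. In particular $h$ is a homeomorphism of $M$, and it is the required conjugacy.
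\end{proof}

\section{Proof of Theorem A}

Let $f$ be structurally stable in $\Diff(M,\cS)$. Then it has a neighborhood $\cU$ as in Section 2, and $M$ is regular by Proposition \ref{regular}. The restriction of $f$ to ${\rm CR}(f)$ is chain recurrent, so ${\rm CR}(f)$ is hyperbolic by Lemma \ref{basic}(2). It contains the $\alpha$- and $\omega$-limit sets of all points. By Proposition \ref{transverse}, every point is therefore transverse in every member that contains it.

The converse is Proposition \ref{sufficient}. \qed

\end{document}
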